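\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\Cb}{\overline{\mathbb C}_+}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Transition to instability at all amplitudes]{The transition to instability for stable monotonic shear flows at all amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
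We study the Rayleigh operator of the shear flow $U_{m,\gamma}(y)=U(y)+m\gamma^2\widetilde\Gamma(y/\gamma)$ in a finite channel, where $U$ is stable and monotonic and $\gamma$ is small. Assuming $U''/U<0$, Sinambela and Zhao found a growing mode of rate $\approx\gamma(m-m_*)$ for $m$ in a short interval above a threshold $m_*$. We prove that the largest growth rate obeys this law for every $m>m_*$, with constants independent of $m$ and $\gamma$, and we replace the sign condition by $U''(0)=0$. This last condition cannot be removed: if $U''(0)\neq0$, any finite pattern of stable and unstable amplitudes occurs for a suitable $\Gamma$. When $UU''\le0$, we follow every eigenvalue from its birth to $m=\infty$ and determine its size, up to uniform constants, for all wave numbers.
\end{abstract}
\maketitle

\section{Introduction}

An ideal fluid in the channel $\mathbb T_{2\pi}\times[-1,1]$ is described by the Euler equations
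\[
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla P=0,\qquad \nabla\cdot\mathbf u=0,\qquad v|_{y=\pm1}=0,
\]
for the velocity $\mathbf u=(u,v)$. Every shear flow $(V(y),0)$ is a steady state, and to first order a vorticity perturbation $\omega$ evolves by
\[
\partial_t\omega+\mathcal L_V\omega=0,\qquad \mathcal L_V=V\partial_x-V''\partial_x\Delta^{-1}.
\]
We let the Rayleigh operator $\mathcal L_V$ act on $L^2$ functions with zero mean in $x$. On the $k$-th Fourier mode it equals $ik\mathcal R_{V,k}$, where
\[
\mathcal R_{V,k}=V-V''(\partial_y^2-k^2)^{-1}.
\]
An eigenvalue $c$ of $\mathcal R_{V,k}$ gives the eigenvalue $\kappa=ikc$ of $\mathcal L_V$. By symmetry it suffices to consider $k\ge1$ and $\im c\ge0$. If $\im c>0$, there is a mode growing at the rate $k\im c$. Real eigenvalues $c$ are called embedded.

We fix a background flow $U\in C^4[-1,1]$ with $U(0)=0$ such that
\begin{enumerate}[label=\textbf{(A\arabic*)}]
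\item $\mathcal L_U$ has neither eigenvalues nor embedded eigenvalues;
\item $U'\ge c_0>0$.
\end{enumerate}
Rescaling time, we take $U'(0)=1$.

Such flows enjoy linear inviscid damping \cite{WZZ,Jia}, but their stability is fragile. Gill \cite{Gill} observed that a thin bump of vorticity can destabilize the Couette flow. This observation grew into the formal theory of vorticity defects \cite{LK,BCY}. Lin and Zeng \cite{LinZeng} used a bump of this kind to construct steady states near the Couette flow which are not shears.

For flows in the class $\mathcal K^+$, where $-V''/V$ is bounded and positive, the existence of growing modes is decided by a theorem of Lin \cite{Lin}, and their number by the index formula of Lin and Xu \cite{LinXu}. These results do not give the size of the growth rate. For thin bumps of amplitude $m$ and width $\gamma$, two quantitative results are closest to ours.

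Li, Masmoudi and Zhao \cite{LMZ} treated a Gaussian bump on the Couette flow in $\mathbb T\times\R$. For $m$ large and $\gamma\le\gamma_0(m)$, they found an eigenvalue with $\gamma<|\re\kappa|\le Cm\gamma$ and $|\im\kappa|\le4\gamma\sqrt{\ln\ln\gamma^{-1}}$.

Sinambela and Zhao \cite{SZ} treated backgrounds in the channel with $U''(0)=0$ and $U''/U<0$. They located a stability threshold $m_*$ and showed that the growth rate is $\approx\gamma(m-m_*)$ for $m_*<m\le m_*+\delta_0$. They left open the problem of following the eigenvalue as $m$ increases, so as to join their regime to that of \cite{LMZ}.

Other estimates near a neutral mode appear in \cite{KO,LiZhao}, and the dynamics at the threshold itself is studied in \cite{LRWZ}.

\subsection{Main results}
We consider the family of \cite{SZ}. For $m\ge0$ and $0<\gamma<1$, let
\begin{equation}\label{family}
U_{m,\gamma}(y)=U(y)+m\gamma^2\widetilde\Gamma(y/\gamma),\qquad \widetilde\Gamma(s)=\int_0^s\Gamma .
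\end{equation}
The profile $\Gamma$ is \emph{admissible}, which means that
\begin{equation}\label{admissible}
\Gamma\in L^1(\R)\cap H^4(\R),\qquad 0<\sigma(s):=-\frac{\Gamma'(s)}{s}\le C_1,\qquad \int_\R\sigma=1 .
\end{equation}
The inequalities include the point $s=0$, where $\sigma(0)=-\Gamma''(0)$. Two objects govern the limit $\gamma\to0$:
\[
\fF(z)=\int_\R\frac{s\,\sigma(s)}{s-z}\,ds,\qquad \fM_k=\frac1{G_k(0,0)} .
\]
Here $G_k$ is the Dirichlet Green function of $-\partial_y^2+k^2+U''/(U-i0)$. We shall see that $\fM_k\ne0$, that $\im\fM_k=\pi U''(0)$, and that $\fM_k=2k+O(1)$. For the Couette flow, $\fM_k=2k\coth k$.

\begin{theorem}[Sharp transition]\label{T1}
Assume \textup{(A1)}, \textup{(A2)} and $U''(0)=0$. There are $\gamma_0>0$ and $C>1$, depending only on $U$ and $\Gamma$, with the following property. For each $0<\gamma<\gamma_0$ there is $m_*>0$ such that $\mathcal L_{U_{m,\gamma}}$
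\begin{enumerate}[label=\normalfont(\alph*)]
\item \textup{(Stability)} has no eigenvalue, embedded or not, if $0\le m<m_*$;
\item \textup{(Neutral mode)} has the embedded eigenvalue $0$ and no other eigenvalue if $m=m_*$;
\item \textup{(Instability)} has, for \emph{every} $m>m_*$, an eigenvalue $\kappa$ with
\[
C^{-1}\gamma(m-m_*)\le|\re\kappa|\le|\kappa|\le C\gamma(m-m_*),
\]
while all its eigenvalues satisfy $|\re\kappa|\le C\gamma(m-m_*)$.
\end{enumerate}
Moreover, $m_*\to\min\{\fM_k:\fM_k>0\}$ as $\gamma\to0$.
\end{theorem}

The next theorem describes every branch of eigenvalues. Its sign condition covers both the flows of \cite{SZ} and the Couette flow.

\begin{theorem}[Global branches]\label{T2}
Assume \textup{(A1)}, \textup{(A2)} and $UU''\le0$. For all small $\gamma$ there are an integer $k_\infty\approx1/\gamma$ and amplitudes $m_*=m_1<m_2<\dots<m_{k_\infty}<\infty$ such that $\mathcal R_{U_{m,\gamma},k}$
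\begin{enumerate}[label=\normalfont(\alph*)]
\item has no eigenvalue if $k>k_\infty$, or if $k\le k_\infty$ and $m<m_k$;
\item has $0$ as its only eigenvalue if $m=m_k$;
\item has exactly two eigenvalues $c_k(m)$ and $\overline{c_k(m)}$ if $m>m_k$.
\end{enumerate}
The eigenvalue $c_k(m)$ is algebraically simple, is real analytic in $m\in(m_k,\infty)$, and satisfies
\begin{equation}\label{law}
\im c_k(m)\approx|c_k(m)|\approx\frac{\gamma\,(m-m_k)}{1+\gamma m_k}\Big(\gamma+\frac1{\sqrt{km}}\Big).
\end{equation}
The implied constants are independent of $k$, $m$ and $\gamma$.
\end{theorem}

The last theorem assumes nothing about $U''$. Part (c) shows that the hypothesis of Theorem~\ref{T1} is necessary.

\begin{theorem}[General background]\label{T3}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}[label=\normalfont(\alph*)]
\item There are $M_0$ and $\gamma_0$ such that, for all $\gamma<\gamma_0$ and all $m\ge M_0$, the operator $\mathcal L_{U_{m,\gamma}}$ has an eigenvalue with $|\re\kappa|\approx|\kappa|\approx\gamma m$. All its eigenvalues satisfy $|\re\kappa|\lesssim\gamma m$.
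\item Fix $m$ such that $\fM_k\notin m\fF(\R)$ for all $k$, and let $\gamma$ be small. Then there is no embedded eigenvalue. For each $k$, the eigenvalues of $\mathcal R_{U_{m,\gamma},k}$ in the upper half-plane are $\gamma(z+o(1))$ as $\gamma\to0$, where $z$ runs, with multiplicity, through the solutions of
\begin{equation}\label{defect}
m\,\fF(z)=\fM_k,\qquad\im z>0 .
\end{equation}
\item Let $U''(0)\ne0$, and let $\mathcal A,\mathcal B\subset(0,\infty)$ be disjoint finite sets. There is an admissible $\Gamma$ such that, for all small $\gamma$, the operator $\mathcal L_{U_{m,\gamma}}$ has a growing mode for each $m\in\mathcal A$, and has no eigenvalue, embedded or not, for each $m\in\mathcal B$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In the notation of \cite[Theorem 1.1]{SZ}, Theorem~\ref{T1} gives the largest growth rate with $\delta_0=\infty$, and it allows $U$ to have other inflection points. Together with Theorem~\ref{T3}(c), it shows that a flow satisfying (A1) and (A2) has a single threshold for every admissible $\Gamma$ \emph{if and only if} $U''(0)=0$.

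\item Theorem~\ref{T2} solves, in the finite channel, the continuation problem raised in \cite{SZ}. For $k=1$ it reads
\[
\im c_1(m)\approx
\begin{cases}
\gamma(m-m_*),& m_*<m\le2m_*,\\
\gamma\sqrt m,& 2m_*\le m\le\gamma^{-2},\\
\gamma^2m,& m\ge\gamma^{-2}.
\end{cases}
\]
So the first branch leaves the linear law. That law persists in Theorem~\ref{T1} because of wave numbers $k\approx\min(m,1/\gamma)$.

\item The proof also gives leading constants. Let
\begin{equation}\label{jumps}
J_\pm=m\gamma^2\int_{\R_\pm}\Gamma,\qquad J=J_++J_- .
\end{equation}
Fix $k$ in Theorem~\ref{T2} and let $\gamma\to0$. Then $c_k\sim i\sqrt{J/\fM_k}$ if $1\ll m\ll\gamma^{-2}$, and $c_k\sim\frac12(J_+-J_-+iJ)$ if $m\gg\gamma^{-2}$. The second expression is the Kelvin--Helmholtz value.

\item Under $UU''\le0$, the existence and the number of eigenvalues for a given flow also follow from \cite{Lin,LinXu}. The main new point of Theorem~\ref{T2} is \eqref{law}. For the Couette flow, \eqref{defect} is the formal dispersion relation of vorticity defects \cite{BCY}. No theorem of these papers or of \cite{SZ} is used below.

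\item We do not describe the spectrum at the amplitudes excluded in Theorem~\ref{T3}(b) when $U''(0)\neq0$. We also do not claim \eqref{law} without the sign condition.
\end{enumerate}
\end{remark}

\subsection{Notations and conventions}
We write $\Cp=\{\im c>0\}$, and from now on eigenvalues are counted in $\Cb$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $U$, $\Gamma$ and the quantities declared fixed in the statement at hand. The Cauchy integral is
\[
\cC g(z)=\int_\R\frac{g(s)}{s-z}\,ds ,
\]
and on $\R$ it denotes the limit from above. Its properties are collected in Lemma~\ref{cauchy}.

By \eqref{admissible}, $\Gamma\in C^3$ is positive, and
\[
\Gamma'\in L^1,\qquad \sigma\in H^1,\qquad \int s^2\sigma=\int\Gamma,\qquad |\widetilde\Gamma(s)|\approx\min(|s|,1).
\]
In particular $U_{m,\gamma}'\ge c_0$. We set $\fS=\cC\sigma$, so that $\im\fS>0$ on $\Cb$. Note also that $\fF=-\cC\Gamma'$ and $\fF(0)=1$.

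\subsection{Idea of the proofs}
We reduce the eigenvalue problem to one scalar equation $D_V(c)=0$, where $D_V$ is a Schur complement at $y=0$. Three regimes cover all values of $(k,m)$.

\subsubsection{The defect regime: $m\lesssim k\ll1/\gamma$} The bump acts as a point mass, and $D_V(\gamma z)$ is close to $\fM_k-m\fF(z)$ up to the real axis. When $U''(0)=0$ we also control the quotient $(D_V(\gamma z)-D_V(0))/z$. This gives an exact threshold and the linear law. Zeros are counted by the Nyquist method, as in \cite{RS,BM}.

\subsubsection{The sheet regime: $k\ll\min(m,1/\gamma)$} The bump acts as a vortex sheet of strength $J$, in the spirit of the long-wave theory of \cite{DH}. The potential $V''/(V-c)$ is large here, so we use Howard's variable $\phi/(V-c)$ \cite{Howard} instead.

\subsubsection{The layer regime: $k\gtrsim1/\gamma$} There is no small parameter left. An energy identity gives a priori bounds for the eigenvalue, uniformly up to $m=\infty$.

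\section{Preliminary}

\subsection{Plan of the article}
Section~\ref{sD} introduces the dispersion function, and Section~\ref{sE} treats the three regimes. The theorems are proved in Section~\ref{sP}. Appendix~\ref{aA} concerns Cauchy integrals, and Appendix~\ref{aB} the limiting equation for a vortex sheet.

\subsection{The dispersion function}\label{sD}
In this subsection $V\in C^4[-1,1]$, $V'>0$ and $V(0)=0$. The Rayleigh equation is
\begin{equation}\label{ray}
-\phi''+k^2\phi+\frac{V''}{V-c}\,\phi=0 .
\end{equation}
We equip $H=H^1_0(-1,1)$ with the norm $\|\phi\|_k^2=\|\phi'\|_{L^2}^2+k^2\|\phi\|_{L^2}^2$ and consider the symmetric bilinear form
\begin{equation}\label{form}
T_V(c)[\phi,\psi]=\int_{-1}^1(\phi'\psi'+k^2\phi\psi)\,dy+\int_{-1}^1\frac{V''\phi\psi}{V-c}\,dy .
\end{equation}
Forms are identified with operators $H\to H^*$, and their norms refer to $\|\cdot\|_k$. If $\|\phi\|_k,\|\psi\|_k\le1$, then $f=\phi\psi$ satisfies
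\begin{equation}\label{fbounds}
\|f\|_{L^\infty}\le k^{-1},\qquad\|f\|_{L^2}\le k^{-3/2},\qquad\|f'\|_{L^2}\le2k^{-1/2}.
\end{equation}
For $g\in H$, the substitution $v=V(y)$ gives
\begin{equation}\label{subst}
\int_{-1}^1\frac{g}{V-c}\,dy=\cC\big[(g/V')\circ V^{-1}\big](c),
\end{equation}
where the function in brackets is extended by zero. This defines \eqref{form} for all $c\in\Cb$.

By Lemma~\ref{cauchy}, the last term of \eqref{form} is a compact form of norm at most $C_V/k$. It is holomorphic in $\Cp$, is norm continuous on $\Cb$, and tends to $0$ as $c\to\infty$. For $c=V(y_c)$ with $|y_c|<1$,
\begin{equation}\label{plemelj}
\im T_V(c)[\phi,\bar\phi]=\pi\frac{V''(y_c)}{V'(y_c)}|\phi(y_c)|^2 .
\end{equation}
If $c$ is real, $V\ne c$ on an open interval $I$, and $\phi\in H^1_0(I)$, then Hardy's inequality and an integration by parts give
\begin{equation}\label{pos}
\int_I|\phi'|^2+\frac{V''}{V-c}|\phi|^2=\int_I\Big|\phi'-\frac{V'}{V-c}\phi\Big|^2\ge0 .
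\end{equation}

The following fact is standard; compare \cite{WZZ,Jia}.

\begin{lemma}\label{kernel}
A number $c\in\Cb$ is an eigenvalue of $\mathcal R_{V,k}$ if and only if $T_V(c)$ is not invertible.
\end{lemma}

\begin{proof}
The operator $T_V(c)$ is Fredholm of index zero. The eigenfunctions of $\mathcal R_{V,k}$ are the functions $\phi''-k^2\phi$, where $\phi\in H^2\cap H$ is a nonzero solution of \eqref{ray}. Whenever $V''\phi/(V-c)\in L^2$, the equation \eqref{ray} is equivalent to $T_V(c)\phi=0$.

This integrability is automatic for an $H^2$ solution. For $\phi$ in the kernel of $T_V(c)$ it follows from Hardy's inequality. Indeed, if $c=V(y_c)$, then $V''\phi$ vanishes at $y_c$, by \eqref{plemelj} or by the boundary condition.
\end{proof}

Let $H_0=\{\phi\in H:\phi(0)=0\}$, and suppose that $T_V(c)$ restricted to $H_0$ is invertible. Then there is a unique $\varphi_c\in H$ with $\varphi_c(0)=1$ and $T_V(c)[\varphi_c,H_0]=0$. We define the \emph{dispersion function}
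\[
D_V(c)=T_V(c)[\varphi_c,\psi]\qquad\text{for any $\psi\in H$ with }\psi(0)=1 .
\]
For $c\in\Cp$ this equals $\varphi_c'(0-)-\varphi_c'(0+)$.

The form $T_V(c)$ is block diagonal on $\mathbb C\varphi_c\oplus H_0$. Hence $c$ is an eigenvalue exactly when $D_V(c)=0$. In $\Cp$ we have $\mathcal R_{V,k}-c=(V-c)T_V(c)(k^2-\partial_y^2)^{-1}$, so the algebraic multiplicity is the order of the zero.

For two such forms $T$ and $\widetilde T$, the definition and the symmetry give
\begin{equation}\label{compare}
\widetilde D-D=(\widetilde T-T)[\widetilde\varphi,\varphi].
\end{equation}
In particular, $\partial D=(\partial T)[\varphi,\varphi]$ for the derivative in any parameter. Comparing $\varphi$ with $(1-k|y|)_+$, we also see that
\begin{equation}\label{phinorm}
\|\varphi\|_k^2\lesssim k\qquad\text{if $T$ and $(T|_{H_0})^{-1}$ are bounded.}
\end{equation}

\begin{lemma}\label{Mk}
The number $D_V(0)$ is always defined. Its imaginary part is $\pi V''(0)/V'(0)$, and its real part is strictly increasing in $k$. For the background flow, $T_U(c)^{-1}$ and $(T_U(0)|_{H_0})^{-1}$ are bounded uniformly in $k\ge1$ and $c\in\Cb$. Moreover $\fM_k=D_U(0)\neq0$ and $\fM_k=2k+O(1)$.
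\end{lemma}

\begin{proof}
By \eqref{pos} on $(-1,0)$ and on $(0,1)$, we have $T_V(0)[\phi,\bar\phi]\ge k^2\|\phi\|_{L^2}^2$ on $H_0$. So $D_V(0)$ is defined. The form is real on real pairs in $H\times H_0$, hence $\varphi_0$ is real. The first assertions now follow from \eqref{plemelj} and from $\partial_kD_V(0)=2k\int\varphi_0^2$.

For large $k$, $T_U(c)$ is within $C/k$ of the free form. For each of the remaining $k$, we use (A1), Lemma~\ref{kernel}, and continuity on $\Cb\cup\{\infty\}$. This gives the uniform bounds and $D_U(0)\ne0$. Since $T_U(0)\varphi_0=D_U(0)\delta_0$, we have $G_k(0,0)=1/D_U(0)$. Finally, the free form has $D=2k\coth k$, and \eqref{compare} and \eqref{phinorm} give $\fM_k=2k+O(1)$.
\end{proof}

\begin{lemma}[One inflection point]\label{single}
Let $VV''\le0$. Put $K=-V''/V$ and $\cQ(\phi)=T_V(0)[\phi,\bar\phi]$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The function $D_V$ is defined in all of $\Cp$, and there
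\begin{equation}\label{energy}
-\frac{|c|^2}{\im c}\,\im\frac{D_V(c)}c=D_V(0)+\cQ(\varphi_c-\varphi_0)+|c|^2\int\frac{K|\varphi_c|^2}{|V-c|^2}.
\end{equation}
The last two terms are nonnegative.
\item Suppose that $VV''<0$ for $y\ne0$. If $D_V(0)>0$, there is no eigenvalue. If $D_V(0)=0$, the only eigenvalue is $0$. If $D_V(0)<0$, there is exactly one eigenvalue; it lies in $\Cp$ and is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $H_0$ the form splits over the two half-intervals, and $V''$ has one sign on each of them. Let $\phi$ be in the kernel on a half-interval. Taking the imaginary part of $T_V(c)[\phi,\bar\phi]=0$ gives $V''\phi=0$. Then $\phi''=k^2\phi$, so $\phi=0$.

Next,
\begin{equation}\label{split}
T_V(c)[\phi,\psi]=T_V(0)[\phi,\psi]-c\int\frac{K\phi\psi}{V-c}.
\end{equation}
Take $\phi=\varphi_c$ and $\psi=\bar\varphi_c$, divide by $c$, and use $\cQ(\varphi_c)=D_V(0)+\cQ(\varphi_c-\varphi_0)$. This gives \eqref{energy}.

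(ii) The form on $H_0$ is now invertible for real $c$ as well. Indeed, a kernel element vanishes at the point where $V=c$, if there is one, by \eqref{plemelj} or because it lies in $H_0$. It then vanishes identically by \eqref{pos}. So $D_V$ is continuous on $\Cb$, and it tends to $2k\coth k$ at infinity.

For real $c\notin V((-1,1))$, \eqref{pos} gives $D_V(c)>0$. Now let $c=V(y_c)$ with $0<y_c<1$. We claim that $\varphi_c(y_c)\ne0$. Otherwise \eqref{pos} gives $\varphi_c=0$ on $(y_c,1)$. Moreover $\varphi_c\in H^2(0,1)$ and $|\varphi_c''|\le C|\varphi_c|/|y-y_c|$. Gronwall's inequality then yields $\varphi_c=0$ on $(0,1)$, which contradicts $\varphi_c(0)=1$. The case $y_c<0$ is the same.

By \eqref{plemelj}, $\im D_V>0$ on $(V(-1),0)$ and $\im D_V<0$ on $(0,V(1))$. So $0$ is the only possible real eigenvalue. If $D_V(0)<0$, the curve $D_V(\R)$ winds once around the origin, and there is exactly one zero in $\Cp$. Conversely, a zero in $\Cp$ forces $D_V(0)<0$ by \eqref{energy}.
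\end{proof}

\subsection{Estimates}\label{sE}
From now on $V=U_{m,\gamma}$, and $f$ denotes a product as in \eqref{fbounds}.

\begin{lemma}\label{crude}
\textup{(i)} For all $m\ge0$, every eigenvalue satisfies $k\im c\lesssim m\gamma$.

\textup{(ii)} For each $M$ there is $\bar k(M)$, independent of $\gamma$, such that there is no eigenvalue when $m\le M$ and $k>\bar k(M)$.
\end{lemma}

\begin{proof}
(i) For $c\in\Cp$,
\[
\frac{V''}{V-c}-\frac{U''}{U-c}=\frac{m\Gamma'(y/\gamma)}{V-c}-\frac{U''\,(V-U)}{(V-c)(U-c)} .
\]
We have $|V-U|\lesssim m\gamma^2$. Also $\int|V-c|^{-2}\le\pi/(c_0\im c)$, and likewise for $U$. So the right-hand side has $L^1$ norm $\lesssim m\gamma/\im c$. Hence $\|T_V(c)-T_U(c)\|\lesssim m\gamma/(k\im c)$. At an eigenvalue this norm is bounded below, by Lemma~\ref{Mk}.

(ii) For $m\le M$, the functions $V'$ and $V''$ are bounded. Write $V''f/V'=g_1+g_2$, with $g_1=U''f/V'$ and $g_2=m\Gamma'(y/\gamma)f/V'$. By \eqref{fbounds}, $\|g_1\|_{L^2}\|g_1'\|_{L^2}\lesssim k^{-2}$. Also,
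\[
\|g_2\|_{L^2}\lesssim\min(\gamma^{1/2}k^{-1},k^{-3/2}),\qquad\|g_2'\|_{L^2}\lesssim\gamma^{-1/2}k^{-1}+k^{-1/2}.
\]
By \eqref{subst} and Lemma~\ref{cauchy}, the last term of \eqref{form} has norm at most $C_M/k$. So $T_V(c)$ is invertible for large $k$.
\end{proof}

\subsubsection{The defect regime}
In the next two propositions, $o(1)$ tends to zero as $k\gamma\to0$, uniformly in $k$, $m$ and $z$ in the stated ranges. We write $o(k)$ for $k\cdot o(1)$.

\begin{proposition}\label{expansion}
Fix $M\ge1$ and let $0\le m\le Mk$. There is $R_0(M)$ such that, for small $k\gamma$, no eigenvalue has $|c|\ge R_0\gamma$. For fixed $R$ and small $k\gamma$, the function $D_V(\gamma z)$ is defined for $z\in\Cb$ with $|z|\le R$, and
\begin{equation}\label{D0}
D_V(\gamma z)=\fM_k-m\fF(z)+o(k).
\end{equation}
If $U''(0)=0$, then in addition
\begin{equation}\label{D1}
D_V(\gamma z)=D_V(0)-z\big(m\fS(z)+o(k)\big),\qquad\partial_mD_V(0)=-1+o(1).
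\end{equation}
\end{proposition}

\begin{proof}
Let $c=\gamma z$. Since $m\gamma\le Mk\gamma=o(1)$, we have
\[
c_0\le V'\lesssim1,\qquad\|V-U\|_{C^1}=o(1),\qquad\|V''\|_{L^2}\lesssim1+m\gamma^{1/2}\lesssim k^{1/2}.
\]

\textbf{Step 1: the background.}
By \eqref{fbounds}, the functions $(U''f/V')\circ V^{-1}$ and $(U''f/U')\circ U^{-1}$ are bounded in $H^1(\R)$, and they have bounded supports. They differ by $o(1)$ in $L^\infty$, because $U''f/U'$ is bounded in $C^{1/2}$. Lemma~\ref{cauchy} gives, uniformly in $c\in\Cb$,
\begin{equation}\label{bg1}
\int\frac{U''f}{V-c}\,dy=\int\frac{U''f}{U-c}\,dy+o(1).
\end{equation}

Suppose that $U''(0)=0$. Then $U''/y\in C^1$, and $V/y=\int_0^1V'(ty)\,dt\ge c_0$. So $U''/V$ is bounded, and its derivative is $O(k^{1/2})$ in $L^2$. Therefore $U''f/(VV')$ is bounded in $H^1$, and
\begin{equation}\label{bg2}
\int\frac{U''f}{V(V-c)}\,dy=O(1).
\end{equation}

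\textbf{Step 2: the bump.}
For $|s|\le1/\gamma$, put $W(s)=V(\gamma s)/\gamma$ and $\tilde f(s)=kf(\gamma s)$. Then $c_0\le W'\lesssim1$, $W''=o(1)$, and $W(s)\to s$ in $C^1_{\rm loc}$. Also $|\tilde f|\le1$ and $\|\tilde f'\|_{L^2}\le2(k\gamma)^{1/2}$.

Let $g\in H^1(\R)$ be fixed, and let $a=1$ or $a=s/W$. In both cases $a$ is bounded, is uniformly Lipschitz, and tends to $1$ locally uniformly. The function $(ga\tilde f/W')\circ W^{-1}$ is therefore bounded in $H^1(\R)$.

This function differs from $\tilde f(0)g$ by $o(1)$ in $L^2$. Indeed, the difference tends to zero uniformly on compact sets, and the tails are uniformly small because $g\in L^2$ and $W$ is bi-Lipschitz. Since $m/k\le M$, Lemma~\ref{cauchy} gives, uniformly in $z\in\Cb$,
\begin{equation}\label{bump}
m\int\frac{g(s)a(s)f(\gamma s)}{W(s)-z}\,ds=mf(0)\,\cC g(z)+o(1).
\end{equation}

\textbf{Step 3: conclusion.}
Combining \eqref{bg1} with \eqref{bump} for $g=\Gamma'$ and $a=1$, we obtain
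\[
T_V(c)=T_U(c)-m\fF(z)\,\delta_0\otimes\delta_0+o(1).
\]
The rank-one term has norm at most $M|\fF(z)|$, and $\fF$ vanishes at infinity. Lemma~\ref{Mk} then gives $R_0$.

For $|z|\le R$, the H\"older bound in Lemma~\ref{cauchy} gives $T_U(c)=T_U(0)+o(1)$. The rank-one term vanishes on $H_0$, so $T_V(c)|_{H_0}$ is uniformly invertible. Now \eqref{D0} follows from \eqref{compare} and \eqref{phinorm}.

Let $U''(0)=0$. By \eqref{bg2}, and by \eqref{bump} for $g=-\sigma$ and $a=s/W$,
\[
(T_V(c)-T_V(0))[\phi,\psi]=c\int\frac{V''f}{V(V-c)}\,dy=-z\big(m\fS(z)f(0)+o(1)\big).
\]
Furthermore,
\[
\partial_mT_V(0)[\phi,\psi]=-\frac1k\int\sigma\,\frac sW\,\tilde f\,ds-\int\frac{V''}V\,\frac{\gamma^2\widetilde\Gamma(y/\gamma)}V\,f\,dy .
\]
The first term equals $-f(0)+o(1/k)$, since $\int\sigma=1$. In the second, $\|V''/V\|_{L^1}\lesssim1+m\lesssim k$ and $|\gamma^2\widetilde\Gamma(y/\gamma)/V|\lesssim\gamma$. So that term is $O(\gamma)=o(1/k)$. Both formulas in \eqref{D1} now follow from \eqref{compare} and \eqref{phinorm}.
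\end{proof}

\begin{proposition}\label{onset}
Let $U''(0)=0$, and fix $M\ge1$ with $M\ge2\sup_k\fM_k/k$. The following holds for $k\gamma$ small enough and $0\le m\le Mk$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\fM_k<0$, there is no eigenvalue.
\item If $\fM_k>0$, there is $m_k=\fM_k(1+o(1))$ with the following properties. There is no eigenvalue for $m<m_k$, and $0$ is the only one for $m=m_k$. For $m>m_k$ there is exactly one eigenvalue $c$, and
\[
\im c\approx|c|\approx\gamma(m-m_k)/k .
\]
\end{enumerate}
If $UU''\le0$, then $\fM_k>0$ for all $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Mk}, $\beta=\inf_k|\fM_k|/k$ is positive. By \eqref{D1}, the real number $D_V(0)$ decreases in $m$ with slope $-1+o(1)$, starting from $\fM_k$. If $\fM_k<0$, it stays negative. If $\fM_k>0$, it has a unique zero $m_k=\fM_k(1+o(1))$, and $D_V(0)=-(m-m_k)(1+o(1))$.

Choose $R\ge R_0$ such that $M|\fF(z)|\le\beta/4$ for $|z|\ge R$. We must count the zeros of $D_V(\gamma z)$ in the half-disc $|z|\le R$. By \eqref{D0}, there are none if $m\|\fF\|_{L^\infty}\le\beta k/2$. Otherwise $m\approx k$, and \eqref{D1} reads
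\[
D_V(\gamma z)=D_V(0)-mz\,\widetilde\fS(z),\qquad\widetilde\fS=\fS+o(1).
\]
On the closed half-disc, $\im\widetilde\fS\approx|\widetilde\fS|\approx1$. Any zero satisfies $z=D_V(0)/(m\widetilde\fS(z))$. Hence there is no zero if $D_V(0)>0$, and $z=0$ is the only zero if $D_V(0)=0$. If $D_V(0)<0$, every zero has $\im z\approx|z|\approx|D_V(0)|/k$.

It remains to count the zeros when $D_V(0)<0$. The imaginary part of $D_V(\gamma z)$ is positive on $[-R,0)$ and negative on $(0,R]$. On the arc $|z|=R$ we have $|D_V-\fM_k|\le|\fM_k|/2$. If $\fM_k>0$, the image of the boundary winds once around the origin. If $\fM_k<0$, it avoids $[0,\infty)$, and the winding number is zero. This proves (i) and (ii).

Finally, suppose that $UU''\le0$ and $\fM_k<0$. Take $m=1$ and $\gamma$ small. Then $D_V(0)<0$ and $VV''<0$ for $y\ne0$. Lemma~\ref{single}(ii) produces an eigenvalue, which contradicts (i).
\end{proof}

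\subsubsection{The sheet regime}
Recall $J_\pm$ and $J$ from \eqref{jumps}, and put
\[
\varrho=J+\sqrt{J/k}\approx\gamma^2m+\gamma\sqrt{m/k}.
\]

\begin{proposition}\label{sheet}
There is $\epsilon_0>0$ with the following property. Suppose that $k\le\epsilon_0\min(m,1/\gamma)$, and that either $UU''\le0$ or $k\ge\gamma^{-2/3}$. Then there is an eigenvalue with $\im c\approx|c|\approx\varrho$.
\end{proposition}

\begin{proof}
Consider any sequence of parameters with $k\gamma\to0$ and $k/m\to0$ that satisfies one of the two alternatives. Arguing by contradiction, it suffices to find, along a subsequence, eigenvalues $c$ such that $c/\varrho$ converges to a point of $\Cp$.

We let $\zeta=c/\varrho$ range over a compact subset of $\Cp$. All estimates below are uniform in $\zeta$. Note that
\[
\varrho/\gamma\to\infty,\qquad J\le\varrho,\qquad J\le k\varrho^2 .
\]

\textbf{Step 1: a change of unknowns.}
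Put $w_+=c-J_+$ and $w_-=c+J_-$. On $[0,1]$, define
\[
a=U-w_+,\qquad h=\frac{U'}a,\qquad r=\frac{V-c}a,\qquad b=1-r^{-2}.
\]
Then $|a|\approx|V-c|\approx\varrho+y$. Moreover $V-c-a=-J\tau(y/\gamma)$, where the function $\tau(s)=\|\Gamma\|_{L^1}^{-1}\int_s^\infty\Gamma\le1$ decreases to zero. Therefore
\begin{equation}\label{small}
|b|+|r^2-1|\lesssim\frac{J\,\tau(y/\gamma)}{\varrho+y},\qquad|h|\lesssim\frac1{\varrho+y}.
\end{equation}

Let $\phi\not\equiv0$ solve \eqref{ray} on $[0,1]$ with $\phi(1)=0$. Put $F=\phi/(V-c)$ and $p=(V-c)^2F'$, so that $p'=k^2(V-c)^2F$. The new unknowns are $\psi=aF$ and $q=p/a+U'F$. Using $p/a=q-h\psi$, we find
\begin{equation}\label{system}
\psi'=q-b\,(q-h\psi),\qquad q'=\Big(k^2r^2+\frac{U''}a\Big)\psi-bh\,(q-h\psi).
\end{equation}
For $r=1$, this is the Rayleigh equation for $U$ with wave speed $w_+$.

Set $n_+=-q(0)/\psi(0)$. Since $a(0)=-w_+$ and $U'(0)=1$, we have $-p(0)/F(0)=w_+^2n_+-w_+$. The same construction on $[-1,0]$, with $w_-$ in place of $w_+$ and with $n_-=q(0)/\psi(0)$, gives $p(0)/F(0)=w_-^2n_-+w_-$. We add the two identities. Provided that $\psi(0)\ne0$ on both sides, we obtain
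\begin{equation}\label{exact}
c^2D_V(c)=J+w_+^2n_++w_-^2n_- .
\end{equation}

\textbf{Step 2: the error is small.}
In the variable $t=ky\in[0,k]$, the vector $X=(k\psi,q)$ solves
\[
\frac{dX}{dt}=\left[\begin{pmatrix}0&1\\1+U''/(k^2a)&0\end{pmatrix}+B\right]X .
\]
By \eqref{small} and \eqref{system},
\[
|B|\lesssim\frac{J\,\tau(y/\gamma)}{\varrho+y}\Big(1+\frac1{k^2(\varrho+y)^2}\Big).
\]
Since $\tau$ is decreasing, the integral of $|B|$ over any $t$-interval of length one is
\[
\lesssim\int_0^1\tau\Big(\frac t{k\gamma}\Big)dt+\frac J{k\varrho^2}\int_0^\infty\frac{\tau(\varrho t/\gamma)}{(1+t)^3}\,dt\longrightarrow0 .
\]
After passing to a subsequence, either $k\to\infty$ or $k$ is constant.

\textbf{Step 3: the case $k\to\infty$.}
The coefficient $U''/(k^2a)$ tends to zero uniformly. If $UU''\le0$, this holds because $|U''|\lesssim y\lesssim|a|$. If $k\ge\gamma^{-2/3}$, it holds because $k^2\varrho\gtrsim k^{3/2}\gamma\sqrt m\to\infty$.

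Put $u=(X_1+X_2)/(X_1-X_2)$, so that $u=-1$ at $t=k$. By Gronwall's inequality, solving backwards over a unit interval maps $u$ to $e^{-2}u+o(1)$, uniformly for $|u|\le1$. After $k$ such steps we get $u(0)\to0$, that is, $n_+/k\to1$. In the same way $n_-/k\to1$. By \eqref{exact},
\[
\frac{c^2D_V(c)}{k\varrho^2}=\frac{J+kw_+^2+kw_-^2}{k\varrho^2}+o(1).
\]
The fraction on the right is a quadratic polynomial in $\zeta$ with leading coefficient $2$. It vanishes at
\[
c=\frac{J_+-J_-}2+i\sqrt{\frac{J^2}4+\frac J{2k}},
\]
and for this root $\zeta$ stays in a fixed compact subset of $\Cp$. Hurwitz's theorem gives the required eigenvalues.

\textbf{Step 4: the case of constant $k$.}
Here $UU''\le0$, so $U''/a$ is bounded, and $\fM_k>0$ by Proposition~\ref{onset}. We may assume that $J$ tends to $0$, to $\infty$, or to a positive number. Then $U''/a$ converges in $L^1$ to $U''/U$, to $0$, or to $U''/(U-w_+)$, respectively.

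None of the three limiting equations has a Dirichlet solution on a half-interval, by \eqref{pos} and Lemma~\ref{single}(i). So Gronwall's inequality shows that $n_\pm$ converge to the corresponding quantities for the limiting equation. Put $j_\pm=J_\pm/J$; these are constants. By \eqref{exact}, $c^2D_V(c)/\varrho^2$ converges locally uniformly in $\zeta\in\Cp$ to
\[
\begin{cases}
k+\fM_k\zeta^2,&\text{if }J\to0,\\
k\coth k\,\big[(\zeta-j_+)^2+(\zeta+j_-)^2\big],&\text{if }J\to\infty,\\
\varrho^{-2}E(\varrho\zeta),&\text{otherwise.}
\end{cases}
\]
In the last line, $E$ is the function in Lemma~\ref{sheetzero}, and $J_\pm$ and $\varrho$ take their limiting values. Each of the three limits is nonconstant and has a zero in $\Cp$. Hurwitz's theorem again concludes the proof.
\end{proof}

\subsubsection{The layer regime}

\begin{proposition}\label{layer}
Let $UU''\le0$, and fix $\alpha_0>0$. For small $\gamma$ and $k\gamma\ge\alpha_0$, there is $m_k\in(0,\infty]$ such that $D_V(0)$ has the sign of $m_k-m$ for all $m\ge0$. If $m_k<\infty$, then $k\gamma\lesssim1$ and $\gamma m_k\gtrsim1$, and for $m>m_k$ the eigenvalue satisfies
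\[
\im c\approx|c|\approx\frac{\gamma^2(m-m_k)}{1+\gamma m_k}.
\]
\end{proposition}

\begin{proof}
We rescale by
\[
s=\frac y\gamma,\qquad\alpha=k\gamma,\qquad\theta=\frac{m\gamma}{1+m\gamma}\in[0,1),\qquad c=\gamma(1+m\gamma)z .
\]
Then \eqref{ray} becomes the Rayleigh equation on $|s|<1/\gamma$, with wave number $\alpha$ and speed $z$, for the flow
\[
W=(1-\theta)U_\gamma+\theta\widetilde\Gamma,\qquad U_\gamma(s)=U(\gamma s)/\gamma .
\]
In this proof $K=-W''/W$, $\cQ(\phi)=\int|\phi'|^2+(\alpha^2-K)|\phi|^2\,ds$, and all norms are taken in the variable $s$. We put $d=-\cQ(\varphi_0)=-\gamma D_V(0)$.

\textbf{Step 1: the threshold.}
We have
\[
|W|\approx(1-\theta)|s|+\theta\min(|s|,1)\gtrsim\min(|s|,1),\qquad|U_\gamma''|\lesssim\gamma^2|s| .
\]
Hence $0\le K\lesssim\theta+\gamma^2$. If $d\ge0$, then $\alpha^2\le\sup K$. For small $\gamma$ this forces $\alpha\le\alpha_1$ and $\theta\ge\theta_0$, with fixed positive constants $\alpha_1$ and $\theta_0$. We set $m_k=\infty$ if $\alpha>\alpha_1$, and assume from now on that $\alpha\le\alpha_1$.

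On $H_0$ we have $\cQ(\phi)\ge\alpha_0^2\|\phi\|_{L^2}^2$ by \eqref{pos}. Since $K$ is bounded, it follows that
\begin{equation}\label{coercive}
\cQ(\phi)\approx\|\phi\|_{H^1}^2\qquad\text{on }H_0 .
\end{equation}
Thus $\|\varphi_0\|_{H^1}\lesssim1$ and $|d|\lesssim1$. Also $\varphi_0\ge\frac12$ on a fixed neighbourhood of $0$. By \eqref{compare},
\[
\partial_\theta d=\int\frac{s\sigma U_\gamma+U_\gamma''\widetilde\Gamma}{W^2}\,\varphi_0^2\,ds .
\]
The function $s\sigma U_\gamma/W^2$ is nonnegative, is $\gtrsim1$ near $0$, and is $\lesssim(1+s^2)\sigma\in L^1$. The other term of the fraction is $O(\gamma)$ pointwise, because $|U_\gamma''|\lesssim\gamma\min(|s|,1)$. So $\partial_\theta d\approx1$ on all of $[0,1)$.

Therefore $d$ has at most one zero $\theta_k\geq\theta_0$, and it is negative for $\theta<\theta_0$. This defines $m_k$, with $m_k=\infty$ if there is no zero. For $m>m_k$,
\begin{equation}\label{dsize}
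d\approx\theta-\theta_k=\frac{\gamma(m-m_k)}{(1+\gamma m)(1+\gamma m_k)} .
\end{equation}

It remains to prove that $\im z\approx|z|\approx d$ for the eigenvalue given by Lemma~\ref{single}. Let $\phi$ be the eigenfunction with $\phi(0)=1$. By \eqref{energy},
\begin{equation}\label{en2}
\cQ(\phi-\varphi_0)+|z|^2\int\frac{K|\phi|^2}{|W-z|^2}\,ds=d .
\end{equation}
With \eqref{coercive}, this gives $\|\phi\|_{H^1}\lesssim1$. As $\theta\ge\theta_0$, there is a fixed interval $|s|\le s_0$ on which $|\phi|\ge\frac12$ and $K\approx W'\approx1$. Let $\eta>0$ be a small fixed constant.

\textbf{Step 2: the case $|z|\le\eta$.}
Here $\int_{|s|\le s_0}|W-z|^{-2}\gtrsim1/\im z$. So \eqref{en2} gives $|z|^2\lesssim d\,\im z$. On the other hand, \eqref{compare} and \eqref{split} give
\[
d=-z\int\frac{K\phi\varphi_0}{W-z}\,ds .
\]
This integral is bounded. To see it, insert a cutoff that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. The inner part is bounded by Lemma~\ref{cauchy}, since $K$ and $1/W'$ are bounded in $C^1[-2,2]$. In the outer part, $|W-z|\gtrsim1$.

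Hence $d\lesssim|z|$. Combining the two bounds, we get $|z|\lesssim\im z$ and $|z|\approx d$.

\textbf{Step 3: the case $|z|\ge\eta$.}
Now \eqref{en2} gives $d\approx1$, and we must show that $|z|\lesssim1\lesssim\im z$ for small $\gamma$. Suppose this fails. Then there is a sequence with $\gamma\to0$ along which $z\to\infty$, or $z\to z_\infty\in\R\setminus\{0\}$.

After passing to a subsequence, $\alpha\to\alpha_\infty>0$, $\theta\to\theta_\infty>0$, and
\[
W\to W_\infty=(1-\theta_\infty)s+\theta_\infty\widetilde\Gamma\qquad\text{in }C^2_{\rm loc}(\R).
\]
Also $\phi\to\phi_\infty$ weakly in $H^1(\R)$ and locally uniformly, with $\phi_\infty(0)=1$. If $z\to\infty$, then $\phi_\infty''=\alpha_\infty^2\phi_\infty$ on $\R$, which is impossible in $H^1(\R)$.

Otherwise, let $I$ be the component of $\{W_\infty\ne z_\infty\}$ that contains $0$. On $I$, the function $\phi_\infty$ solves the limiting Rayleigh equation. At a finite endpoint of $I$ we have $-W_\infty''/W_\infty>0$, so Fatou's lemma in \eqref{en2} shows that $\phi_\infty$ vanishes there. Thus $\phi_\infty\in H_0^1(I)$.

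For real $\chi\in C_c^\infty(I)$, we test the equation with $\chi^2\bar\phi_\infty$ and apply \eqref{pos} to $\chi\phi_\infty$. This gives
\[
\alpha_\infty^2\int\chi^2|\phi_\infty|^2\le\int(\chi')^2|\phi_\infty|^2 .
\]
Let $\chi$ increase to $1$ through standard cutoffs. The right-hand side tends to zero, by Hardy's inequality at a finite endpoint and by $\phi_\infty\in L^2$ at an infinite one. So $\phi_\infty=0$ on $I$, which is a contradiction.

In both cases $\im z\approx|z|\approx d$. The proposition now follows from \eqref{dsize}.
\end{proof}

\section{Proofs}\label{sP}

We begin with large amplitudes, since they are needed for Theorem~\ref{T1}.

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}(a)}]
The upper bound is Lemma~\ref{crude}(i).

On the real line $\im\fF(t)=\pi t\sigma(t)$, while $\fF(0)=1$ and $\fF(\infty)=0$. So $\fF(\R)$ winds once around $\frac12$, and $\fF(z_0)=\frac12$ for some $z_0\in\Cp$. Take $k=\lceil m/4\rceil$. By \eqref{D0} with $M=4$, and by Lemma~\ref{Mk},
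\[
D_V(\gamma z)/m\longrightarrow\tfrac12-\fF(z)\qquad\text{as }m\to\infty\text{ and }m\gamma\to0,
\]
uniformly near $z_0$. By Rouch\'e's theorem, there are $M_0$ and $\epsilon_1\in(0,1)$ such that an eigenvalue with $\im c\approx|c|\approx\gamma$ exists whenever $M_0\le m\le\epsilon_1/\gamma$. For this eigenvalue, $k\im c\approx k|c|\approx m\gamma$.

If $m\ge\epsilon_1/\gamma$, take $k=\lfloor\epsilon_0\epsilon_1/\gamma\rfloor$. For small $\gamma$,
\[
\gamma^{-2/3}\le k\le\epsilon_0\min(m,1/\gamma).
\]
Proposition~\ref{sheet} gives an eigenvalue with $k\im c\approx k|c|\approx k\varrho\approx m\gamma+\sqrt{m\gamma}\approx m\gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
By Lemma~\ref{Mk}, the numbers $\fM_k$ are real and nonzero, and they increase strictly to infinity. Let $k_*$ be the first index with $\fM_k>0$. Enlarge $M_0$ so that $M_0\ge2\fM_{k_*}$.

For $m\le M_0$, Lemma~\ref{crude}(ii) leaves only the wave numbers $k\le\bar k$, where we may take $\bar k\ge k_*$. We apply Proposition~\ref{onset} to these finitely many $k$, with some $M\ge M_0$. For small $\gamma$, the modes $k<k_*$ have no eigenvalue. The thresholds $m_k=\fM_k+o(1)$, for $k_*\le k\le\bar k$, are strictly increasing.

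Set $m_*=m_{k_*}$. Then (a), (b) and the limit of $m_*$ follow. For $m_*<m\le M_0$, the eigenvalue of an unstable mode $k$ satisfies
\[
k\im c\approx k|c|\approx\gamma(m-m_k)\le\gamma(m-m_*),
\]
with equality in the last step for $k=k_*$. This is (c) in that range. For $m\ge M_0$ we have $m-m_*\approx m$, and (c) follows from Theorem~\ref{T3}(a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
The hypothesis implies $U''(0)=0$, and $\fM_k>0$ for all $k$ by Proposition~\ref{onset}. For $m>0$, Lemma~\ref{single}(ii) applies to $V$.

Fix $M\ge1/\epsilon_0$ as in Proposition~\ref{onset}. Choose $\alpha_0\le\epsilon_0$ so small that this proposition applies whenever $k\gamma\le\alpha_0$, and gives $m_k\approx k$ and $m_k\le\frac23Mk$. We treat three ranges.

\emph{Range 1: $k\gamma\le\alpha_0$ and $m\le Mk$.} Proposition~\ref{onset} gives the threshold $m_k$. For $m>m_k$ we have $1+\gamma m_k\approx1$ and $\gamma+(km)^{-1/2}\approx1/k$. So the estimate of that proposition is \eqref{law}.

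\emph{Range 2: $k\gamma\le\alpha_0$ and $m\ge Mk$.} Proposition~\ref{sheet} gives an eigenvalue with $\im c\approx|c|\approx\varrho$. By Lemma~\ref{single}, it is the only one. Since $m-m_k\approx m$, the right-hand side of \eqref{law} is $\approx\varrho$.

\emph{Range 3: $k\gamma>\alpha_0$.} Proposition~\ref{layer} gives $m_k\in(0,\infty]$. If $m>m_k$, then $km\gtrsim\gamma^{-2}$. So $\gamma+(km)^{-1/2}\approx\gamma$, and the estimate of that proposition is \eqref{law}.

By Lemma~\ref{single}, $D_V(0)$ therefore has the sign of $m_k-m$ for every $k$. Since $D_V(0)$ is strictly increasing in $k$, the thresholds are strictly increasing as long as they are finite. They are finite for $k\gamma\le\alpha_0$, and finiteness implies $k\gamma\lesssim1$. This defines $k_\infty\approx1/\gamma$.

Parts (a)--(c) and the simplicity follow from Lemma~\ref{single}. Finally, $D_V(c)$ is analytic in $m$ and in $c\in\Cp$, and its only zero is simple. The implicit function theorem shows that $c_k$ is real analytic on $(m_k,\infty)$.
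\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}(b)}]
For large $k$, there is no eigenvalue by Lemma~\ref{crude}(ii), and \eqref{defect} has no solution because $\fF$ is bounded.

For the remaining $k$, choose $R\ge R_0$ so large that all solutions of \eqref{defect} satisfy $|z|<R$. By hypothesis, $\fM_k-m\fF$ has no zero on the boundary of the half-disc $|z|\le R$. The claim follows from \eqref{D0} and Rouch\'e's theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}(c)}]
The idea is to prescribe the range of $\fF$.

\textbf{Step 1: a domain.}
For $k\ge1$ and $m\in\mathcal A\cup\mathcal B$, let $\zeta_{k,m}$ be the square root of $\fM_k/m$ with positive real part. We have $\im\fM_k=\pi U''(0)\ne0$, and $\re\fM_k$ increases strictly to infinity. So these points are distinct, they lie in a single open quadrant $\mathcal Z$ of the right half-plane, and they accumulate only at infinity.

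Choose $R>1$ larger than $|\zeta_{1,m}|$ for all $m\in\mathcal A$, and let $\Omega_0=\{|\zeta-\frac12|<\frac12\}$. The compactly supported diffeomorphisms of a planar domain can move any finite list of distinct points to any other list of the same length. Hence there is a diffeomorphism $\Theta$ of $\mathbb C$, compactly supported in $\mathcal Z\cap\{|\zeta|<R\}$, such that $\Omega=\Theta(\Omega_0)$ has the following property:
\begin{equation}\label{inout}
\zeta_{1,m}\in\Omega\ \text{ for }m\in\mathcal A,\qquad\zeta_{k,m}\notin\overline\Omega\ \text{ for all other pairs }(k,m).
\end{equation}
The boundary of $\Omega$ is a smooth Jordan curve. It lies in $\{\re\zeta>0\}\cup\{0\}$ and meets $\R$ only at $0$ and $1$. Near these two points it coincides with $\partial\Omega_0$.

\textbf{Step 2: the profile.}
Let $\Phi:\Cp\to\Omega$ be conformal, with $\Phi(0)=1$ and $\Phi(\infty)=0$. The Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom} says that a conformal map onto a domain bounded by a smooth Jordan curve extends smoothly to the boundary, with nonvanishing derivative. By Schwarz reflection, $\Phi$ is also holomorphic at infinity. There $\Phi(z)=i\lambda/z+O(z^{-2})$ with $\lambda$ real, because $\partial\Omega$ has a vertical tangent at $0$.

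Put $g=\frac1\pi\im\Phi^2$ on $\R$. Then $g$ is smooth, and $g$ and all its derivatives are $O(|s|^{-3})$. By the orientation of the boundary, $g(s)/s>0$ for all $s$, including $s=0$.

The bounded holomorphic functions $\Phi^2$ and $\cC g$ have the same imaginary part on $\R$, and both vanish at infinity. So they coincide. Since $\Phi^2=O(z^{-2})$, it follows that $\int g=0$.

Therefore $\Gamma(s)=\int_s^\infty g$ is $O(s^{-2})$ at both ends, and it belongs to $L^1\cap H^4$. We have $\sigma=g/s$ and $\fF=\Phi^2$, so $\int\sigma=\fF(0)=1$. Thus $\Gamma$ is admissible.

\textbf{Step 3: conclusion.}
The equation $m\fF(z)=\fM_k$ is equivalent to $\Phi(z)=\zeta_{k,m}$. By \eqref{inout}, it has no real solution for $m\in\mathcal A\cup\mathcal B$. It has a solution in $\Cp$ exactly when $k=1$ and $m\in\mathcal A$. Part (b) completes the proof.
\end{proof}

\appendix

\section{Cauchy integrals}\label{aA}

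\begin{lemma}\label{cauchy}
For $g\in H^1(\R)$, the function $\cC g$ extends continuously to $\Cb$ and vanishes at infinity. For $z,z'\in\Cb$,
\[
|\cC g(z)|\le C\|g\|_{L^2}^{1/2}\|g'\|_{L^2}^{1/2},\qquad|\cC g(z)-\cC g(z')|\le C\|g'\|_{L^2}|z-z'|^{1/2}.
\]
If $g$ is real, then $\im\cC g$ is the Poisson extension of $\pi g$.
\end{lemma}

\begin{proof}
With $\hat g(\xi)=\int g(s)e^{-is\xi}ds$, we have $\cC g(z)=i\int_0^\infty\hat g(\xi)e^{iz\xi}d\xi$. The first bound follows from $\|\hat g\|_{L^1}\le C\|g\|_{L^2}^{1/2}\|g'\|_{L^2}^{1/2}$. The second follows from $|e^{iz\xi}-e^{iz'\xi}|\le\min(2,\xi|z-z'|)$ and the Cauchy--Schwarz inequality. The decay holds for compactly supported $g$, and in general by density. The last assertion follows by taking the imaginary part of the kernel.
\end{proof}

\section{The vortex sheet equation}\label{aB}

Let $UU''\le0$, and fix $k$ with $\fM_k>0$. Let $\psi_+$ and $\psi_-$ be nontrivial solutions of the Rayleigh equation for $U$ with speed $w$, on $[0,1]$ and $[-1,0]$ respectively, such that $\psi_\pm(\pm1)=0$. Define
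\[
n^U_\pm(w)=\mp\frac{\psi_\pm'(0)}{\psi_\pm(0)},\qquad N_\pm(w)=w^2n^U_\pm(w)\mp w .
\]
These functions are holomorphic in $\Cp$ by Lemma~\ref{single}(i), and $N_+(w)+N_-(w)=w^2D_U(w)$.

\begin{lemma}\label{sheetzero}
For any $J_+,J_->0$, the function $E(c)=N_+(c-J_+)+N_-(c+J_-)$ has exactly one zero in $\Cp$.
\end{lemma}

\begin{proof}
\textbf{Step 1: real arguments.}
For $w>0$, the substitution $F=\psi_-/(U-w)$ shows that
\[
N_-(w)=\min_{F(-1)=0,\ F(0)=1}\int_{-1}^0(w-U)^2\big((F')^2+k^2F^2\big)\,dy>0 .
\]
Moreover, $N_-$ is analytic near $(0,\infty)$. Let $Q=(F')^2+k^2F^2$ for the minimizer at $w$. The parabola $w'\mapsto\int(w'-U)^2Q$ touches $N_-$ from above at $w$. Since $U\le0$ on $[-1,0]$, we get
\[
N_-'(w)=2\int(w-U)Q>0,\qquad wN_-''(w)\le2w\int Q\le N_-'(w).
\]
With $J=J_++J_-$, it follows that the function
\[
\chi(w)=\frac{N_-(w+J)-N_-(w)}{w^3}=\int_0^J\frac{N_-'(w+j)}{w^3}\,dj
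\]
satisfies $\chi'<0$ on $(0,\infty)$. In the same way as above, $N_+>0$ on $(-\infty,0)$.

\textbf{Step 2: the centre and infinity.}
The number $n_\pm^U(w)$ is the part of $T_U(w)[\varphi_w,\varphi_w]$ that comes from one half-interval. Since $U''(0)=0$, Lemmas~\ref{cauchy} and~\ref{Mk} show that it is continuous on $\Cb$ near $w=0$. Thus $N_\pm(w)\to0$ as $w\to0$. So $E$ is continuous on $\Cb$ near $[-J_-,J_+]$, and it is positive on this segment. Choose $\delta>0$ such that
\[
\re E>0\qquad\text{for }-J_--\delta\le\re c\le J_++\delta,\quad0<\im c\le\delta .
\]
As $c\to\infty$ we have $E/c^2\to2k\coth k$. Fix any $R$ so large that $|\arg(E/c^2)|<\pi/4$ for $|c|\ge R$.

\textbf{Step 3: the argument principle.}
With $w=c-J_+$,
\[
\frac{E(c)}{w^3}=\frac{D_U(w)}w+\chi(w).
\]
The first term has negative imaginary part in $\Cp$, by \eqref{energy} and $D_U(0)=\fM_k>0$. The second has negative imaginary part just above any compact part of $(0,\infty)$, because $\chi'<0$.

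Take $\eta>0$ small, and consider the line $\im c=\eta$ inside the disc $|c|\le R$. Where $\re c\ge J_++\delta$, the argument of $w^3$ is $O(\eta)$, so $E$ avoids the closed ray $\arg E=3\pi/4$. The reflection $U(y)\mapsto-U(-y)$ shows likewise that $E$ avoids the closed ray $\arg E=-3\pi/4$ where $\re c\le-J_--\delta$.

Consequently, the continuous branch of $\arg E$ that is principal on the middle part of the line is also principal at its two ends. Along the arc $|c|=R$, the function $2\arg c+\arg(E/c^2)$ is a continuous branch. It is principal at the right end, and it exceeds the principal value by $2\pi$ at the left end.

The total change of argument is therefore $2\pi$, and $E$ has exactly one zero in $\{|c|<R,\ \im c>\eta\}$. This holds for all large $R$ and all small $\eta$, which proves the lemma.
\end{proof}

\end{document}
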